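\documentclass[11pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}

\begin{document}

\title{Hyperboloidal Brill waves at large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study apparent horizons in hyperboloidal Brill data, for which a numerical search by Husa, Schneemann, Vogel and Zengino\u{g}lu found no trapped surfaces. We prove that there are none at any sufficiently large amplitude of either sign, for every profile that vanishes to exactly second order on the axis. For their Gaussian profile, the least value of the maximal outgoing expansion of a closed surface tends to half the value at null infinity as the amplitude tends to $+\infty$. Profiles with toroidal symmetry are shown to be free of horizons at all amplitudes. Narrower Gaussian waves do form horizons, which disappear again when the amplitude is raised further.
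\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with apparent horizons in hyperboloidal initial data made of pure gravitational radiation. Hyperboloidal slices are spacelike and end on null infinity, which makes them attractive for computing wave signals (see e.g.\ \cite{Frauendiener,Rinne}). Before such data are used to study collapse, one would like to know whether they already contain a black hole.

On asymptotically euclidean slices, strong waves are trapped. The time-symmetric data of Brill \cite{Brill} exist only below a critical amplitude \cite{CB}, and Beig and \'O~Murchadha \cite{BOM} proved that trapped surfaces form as such a limit is approached. Explicit examples have recently been given by Koc \cite{Koc}.

The hyperboloidal version of Brill's data was constructed numerically by Husa, Schneemann, Vogel and Zengino\u{g}lu \cite{HSVZ}. For a Gaussian profile they found no trapped surface at any of the amplitudes they tried. This is not a general feature of hyperboloidal slices: there are black hole data with inner boundaries \cite{BPB}, and Shi and Tam \cite{ST} obtained horizons on the ball by gluing and conformal deformation. These constructions do not address Brill waves, and we know of no proof or explanation of the observation in \cite{HSVZ}.

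Here we prove it for all sufficiently large amplitudes and for a general class of profiles. We also find the sharp asymptotic lower bound on the expansion for the Gaussian, and we show that the observation fails for narrower waves at intermediate amplitude.

The mechanism is the following. In units where the scalar curvature is $-6$, a surface is marginally outer trapped if its mean curvature is $-2$. A strong wave does not make the curvature large. Instead it drives the geometry, where the profile has nonzero gradient, towards the product of a line with a hyperbolic plane of curvature $-3$. The horocylinders of this space have mean curvature $\pm\sqrt3$. Since $\sqrt3<2$, there is room to push a barrier along the whole symmetry axis, and an apparent horizon would have to cross that axis.

We first describe the data and state the results. We then estimate the conformal factor, identify its limits at large amplitude, and use them to exclude horizons. Concentrated waves are treated last. All arguments are analytic.

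\section{Hyperboloidal Brill data}

Let $B\subset\R^3$ be the open unit ball, with cylindrical coordinates $(\rho,z,\varphi)$, $r^2=\rho^2+z^2$ and $\delta=1-r$. The operators $\nabla$ and $\Delta$ are euclidean, and $\Delta_2=\del_\rho^2+\del_z^2$. A \emph{profile} is a function $q=\rho^2b$ with $b\in C^\infty(\bar B)$ axisymmetric. For an amplitude $a\in\R$ put $Q=aq$. The data of \cite{HSVZ} have constant mean extrinsic curvature $\tilde\chi>0$ and can be written as
$$
\tilde h=(3/\tilde\chi)^2g,\qquad
\tilde\chi_{ab}=\tfrac13\tilde\chi\,\tilde h_{ab},\qquad
g=u^4\left[e^{Q}(d\rho^2+dz^2)+\rho^2d\varphi^2\right].
$$
The vacuum constraints say that $g$ has scalar curvature $-6$, that is,
\begin{equation}\label{yam}
Lu:=8\Delta u+(\Delta_2Q)\,u=6e^Qu^5 .
\end{equation}
By \cite{ACF} there is exactly one solution for which $u\sqrt{1-r^2}$ lies between positive constants. This function is $C^1$ on $\bar B$. It is smooth on $\bar B$ if the boundary is umbilic, which here means $\del_rq=0$ at $r=1$. All our examples satisfy this condition, but the proofs do not need it. By uniqueness, $u$ is axisymmetric, and it is even in $z$ if $q$ is.

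By a \emph{closed surface} we mean the smooth boundary of a nonempty compact domain $D\subset B$. No symmetry or topology is assumed. If $H$ is its mean curvature in $g$ for the outward normal, then
$$
\Theta_+=\tfrac13\tilde\chi\,(H+2).
$$
The surface is \emph{weakly outer trapped} if $\Theta_+\le0$ everywhere on it, and \emph{outer trapped} if $\Theta_+<0$. Put $E=e^{Q/2}u^2$. A surface of revolution with euclidean unit normal $n$ and euclidean mean curvature $H_0$ has
\begin{equation}\label{H}
EH=H_0+4\del_n\log u+\tfrac12\del_nQ=H_0+2\del_n\log E-\tfrac12\del_nQ .
\end{equation}
In particular $\Theta_+\to\frac43\tilde\chi$ on coordinate spheres as $r\to1$. We measure how close the data come to being trapped by
$$
\vartheta(a)=\inf_D\ \max_{\del D}\Theta_+ .
$$

\begin{theorem}\label{t1}
Let $q=\rho^2b$ be a profile such that $b$ has no zero on the segment $\rho=0$, $|z|\le1$. There is an $a_0$ such that for $|a|\ge a_0$ the data contain no weakly outer trapped surface, and hence no apparent horizon.
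\end{theorem}

Nothing is assumed away from the axis. The theorem covers the profile of \cite{HSVZ}, for which we can say more.

\begin{theorem}\label{t2}
For $q=\rho^2e^{-r^2}$ one has $\vartheta(a)\to\frac23\tilde\chi$ as $a\to+\infty$.
\end{theorem}

The next class of profiles has the toroidal conformal symmetry of Beig and Husa \cite{BH}. It contains $4e^{-1}\rho^2(1+r^2)^{-2}$, which agrees with $\rho^2e^{-r^2}$ to first order at $r=1$ and exceeds it by at most the factor $4/e$ inside.

\begin{theorem}\label{t3}
If $q$ is a function of $\rho/(1+r^2)$ alone, then $\vartheta(a)\ge\frac23\tilde\chi$ for every $a\in\R$.
\end{theorem}

Finally, consider the profiles
$$
q_R=R^2\rho^2\left[e^{-R^2r^2}+(R^2-1)e^{-R^2}\right],\qquad R\ge1 .
$$
The second term makes the boundary umbilic, and $q_1$ is the profile of \cite{HSVZ}. We call $a$ \emph{supercritical} if
$$
8\int|\nabla\zeta|^2<a\int(\Delta_2q_1)\,\zeta^2\qquad\text{for some }\zeta\in C_c^\infty(\R^3).
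$$
Since $\Delta_2q_1=e^{-r^2}(2-12\rho^2+4\rho^2r^2)$ takes both signs, this holds whenever $|a|$ is large.

\begin{theorem}\label{t4}
(i) If $a$ is supercritical and $R$ is sufficiently large, depending on $a$, the data with profile $q_R$ contain an outer trapped coordinate sphere.

(ii) Let $q_*\le0$ be a nonzero profile with compact support in $B\cap\{\rho>0\}$. There are $a_*$ and $R_*$ such that for all $a\ge a_*$ and $R\ge R_*$ the data with profile $q_*(Rx)$ contain an outer trapped coordinate sphere.
\end{theorem}

Theorem \ref{t1} applies to each $q_R$. So for fixed large $R$ a horizon is absent at $a=0$, present at some intermediate amplitude, and absent again for all large $a$. Part (ii) shows that the hypothesis of Theorem \ref{t1} cannot be dropped.

We use two comparison principles. The first is geometric: if $D_1\subset D_2$ and the boundaries touch at a point, then $H_1\ge H_2$ there.

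The second concerns (\ref{yam}). Let $u>0$ be a solution or supersolution on an open set $G$. Let $v$ be a subsolution, meaning $Lv\ge6e^Qv^5$ where $v>0$. Then $w=v/u$ satisfies, where it is positive,
\begin{equation}\label{w}
\D w\ge6E^2(w^5-w),\qquad \D:=8\Delta+16\nabla\log u\cdot\nabla .
\end{equation}
If $G$ is bounded and $\limsup w\le1$ at $\del G$, the weak maximum principle gives $v\le u$. For this, $v\in C^{1,1}$ suffices. We also need the following variant, a form of Yau's Schwarz lemma \cite{Yau}.

\begin{lemma}\label{comp}
Let $w\in C^2(G)$ be bounded and satisfy (\ref{w}). Let $\omega\ge0$ satisfy $\D\omega\le CE^2$. Suppose that every sequence leaving all compact subsets of $G$ has a subsequence along which $\limsup w\le1$ or $\omega\to\infty$. Then $w\le1$.
\end{lemma}

\begin{proof}
If $\sup w>1$, then for small $\eps>0$ the function $w-\eps\omega$ attains its maximum in $G$. At that point $6(w^5-w)\le C\eps$. The values of $w$ at these points tend to $\sup w$ as $\eps\to0$, which is a contradiction.
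\end{proof}

\section{Size of the conformal factor}

Let $A=|a|$ be large. Positive constants $c,C$ may depend on the profile but not on $a$, and $\asymp$ means that a ratio lies between two such constants. We will see that the size of $E$ is given by
$$
\Lambda=\mu+\delta^{-1},\qquad \mu=A^{1/2}+|\nabla Q| .
$$
The upper bound is the usual local estimate for this equation (cf.\ \cite{LN}).

\begin{lemma}\label{up}
For every profile, $E\le C\Lambda$ and $|\nabla\log u|\le C\Lambda$ in $B$.
\end{lemma}

\begin{proof}
Fix $x_0\in B$, put $\Lambda_0=\Lambda(x_0)$ and $x=x_0+y/\Lambda_0$, and define
\begin{equation}\label{resc}
\hat u(y)=\Lambda_0^{-1/2}e^{Q(x_0)/4}u(x),\qquad
\hat Q(y)=Q(x)-Q(x_0),\qquad
V(y)=\Lambda_0^{-2}\Delta_2Q(x).
\end{equation}
Then $\hat E:=e^{\hat Q/2}\hat u^2=E/\Lambda_0$ and
\begin{equation}\label{hat}
8\Delta\hat u+V\hat u=6e^{\hat Q}\hat u^5 .
\end{equation}
The ball $|y|\le\frac12$ corresponds to a subset of $B$. On it $|\hat Q|+|V|\le C$, because $|\nabla^2Q|\le CA\le C\Lambda_0^2$. Hence a large multiple of $(\frac14-|y|^2)^{-1/2}$ is a supersolution, and $\hat u\le C$ for $|y|\le\frac14$. There (\ref{hat}) is a linear equation for $\hat u$ with bounded coefficients. The Harnack inequality and the interior gradient estimate give $|\nabla\log\hat u(0)|\le C$.
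\end{proof}

The lower bound is the main estimate. We begin near null infinity.

\begin{lemma}\label{scri}
For each $K$ there is a $c_K>0$ such that, for large $A$, $E\ge c_K/\delta$ wherever $\mu\delta\le K$.
\end{lemma}

\begin{proof}
Let $x_0$ be such a point and $\delta_0=\delta(x_0)$. Let $x_1$ be the point at $r=1+\delta_0$ on the ray through $x_0$, and put $s=|x-x_1|/\delta_0$. On $G=B\cap\{s<3\}$ we have $s>1$ and $|Q-Q(x_0)|+\delta_0^2|\Delta_2Q|\le C_K$. Since $\Delta s^{-l}=l(l-1)\delta_0^{-2}s^{-l-2}$, the function
$$
v=\delta_0^{-1/2}e^{-Q(x_0)/4}\left(s^{-l}-3^{-l}\right)
$$
is a subsolution if $l=l(K)$ is large. It vanishes at $s=3$, and $u$ is infinite at $r=1$. So $v\le u$ in $G$. Evaluate this at $x_0$, where $s=2$.
\end{proof}

\begin{lemma}\label{tube}
Under the hypothesis of Theorem \ref{t1} there is a $\rho_1>0$, independent of $a$, such that $E\ge c\Lambda$ in $B\cap\{\rho\le\rho_1\}$ for large $A$.
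\end{lemma}

\begin{proof}
By Lemma \ref{scri} it suffices to prove $E\ge c\mu$. We work in a cylinder $\rho\le\rho_0$ in which $b\ne0$. Put $\beta=A|b|\asymp A$ and $t=\beta\rho^2$, so that $Q=\pm t$ with the sign of $ab$. Up to factors $1+O(\rho)$,
$$
|\nabla t|^2=4\beta t,\qquad \Delta t=4\beta,\qquad \Delta_2t=2\beta .
$$
Thus $\mu^2\asymp A(1+t)$ if $\rho_0$ is small, and for a function $f(t)$
\begin{equation}\label{ode}
Lf=2\beta\left(16tf''+16f'\pm f\right),
\end{equation}
where each of the three terms carries a factor $1+O(\rho)$. We look for $f>0$ with
\begin{equation}\label{want}
Lf\ge cA(1+t)f,\qquad f\le C(1+t)^{1/4}e^{\mp t/4}.
\end{equation}
These inequalities make $\eps A^{1/4}f$ a subsolution for a small $\eps$ independent of $A$.

\emph{The case $ab>0$.} Take $f=e^{-F}$ with
$$
F=\tfrac14(S-\log S),\qquad S=\sqrt{M^2+t^2},\qquad M=2^{18}.
$$
Then $f$ is decreasing and $f\asymp(1+t)^{1/4}e^{-t/4}$. Also $t/(8S)\le F'\le t/(4S)$ and $0\le F''\le1/(4S)$, so
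$$
\frac{16tf''+16f'+f}{f}\ \ge\ \frac{t^3}{4S^2}-\frac{8t}{S}+1 .
$$
If $t/S\le1/16$, the right side is at least $\frac12$, and $t\le M$. Otherwise $t\ge2^{14}$, and the right side is at least $t/1024-7\ge1+t/2048$. The error in (\ref{ode}) is $O(\rho)\beta(1+t)f$. Hence (\ref{want}) holds if $\rho_0$ is small.

Choose $\tau>0$ such that $t\ge T:=\tau A$ at $\rho=\rho_0$. On the part of the cylinder where $t<T$, put
$$
v=\eps A^{1/4}\left(f(t)-f(T)\right).
$$
Subtracting the constant lowers $Lf$ by at most $CAf(T)$. This is negligible in (\ref{want}), because $f(T)/[(1+t)f(t)]\to0$ uniformly on $[0,T]$ as $T\to\infty$. So $v$ is a subsolution that vanishes at $t=T$, and $u\ge v$. For $t\le T/2$ this gives $E=e^{t/2}u^2\ge cA^{1/2}(1+t)^{1/2}$. The set $\{t\le T/2\}$ contains a cylinder of fixed radius.

\emph{The case $ab<0$.} Take $\rho_0$ so small that the factors $1+O(\rho)$ lie in $[\frac12,\frac32]$. Now the potential $\Delta_2Q$ is negative in the cylinder, and the lower bound has to be brought in from $r=1$.

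Choose $\tau>0$ such that $t\ge4\tau A$ in the shell $\rho_0/2<\rho<\rho_0$. Let $\zeta(\rho)$, with $0<\zeta\le1$, be the first Dirichlet eigenfunction of the corresponding plane annulus. In the shell put
$$
v_0=\zeta\,\exp\left(\tau A+K\sqrt A\,(z-1)\right).
$$
Then $e^Qv_0^4\le1$, and $Lv_0\ge(8K^2A-CA)v_0\ge6v_0$ for a large constant $K$. Thus $v_0$ is a subsolution that vanishes on the sides of the shell. It follows that, for large $A$,
\begin{equation}\label{feed}
u\ge e^{\tau A/2}\qquad\text{at }\rho=\tfrac34\rho_0 .
\end{equation}

Let $t\le C_1A$ in the cylinder, and put $T=\tau A$ and $\kappa=\min\{\frac14,\tau/(8C_1)\}$. Define $f=(1+t)^{1/4}e^{t/4}$ for $t\le T$. For $t\ge T$, continue $f$ in a $C^1$ manner by $f''=\kappa^2f$. For $t\le T$ we have
$$
\tfrac14f\le f'\le\tfrac12f,\qquad f''\ge\frac{t}{16(1+t)}\,f ,
$$
so that $Lf\ge\beta\left(1+t^2/(1+t)\right)f$. For $t\ge T$ we have $f'>0$, so that $Lf\ge2\beta(8\kappa^2t-2)f$, and also $f\le Cf(T)e^{\kappa(t-T)}$. Hence (\ref{want}) holds for large $A$.

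The subsolution $\eps A^{1/4}f$ is at most $CA^{1/2}e^{3\tau A/8}$. By (\ref{feed}) it lies below $u$ for $\rho\le\frac34\rho_0$. For $t\le T$ this gives $E=e^{-t/2}u^2\ge cA^{1/2}(1+t)^{1/2}$, as before.
\end{proof}

\begin{lemma}\label{gauss}
For $q=\rho^2e^{-r^2}$ and large $A$, $E\ge c\Lambda$ in all of $B$.
\end{lemma}

\begin{proof}
Again it suffices to prove $E\ge c\mu$, and Lemma \ref{tube} covers $\rho\le\rho_1$. We have $\del_\rho q=2q(1-\rho^2)/\rho$ and $\del_zq=-2zq$. So for $\rho\ge\rho_1$, $|\nabla q|$ is comparable to the distance from the equator $\{\rho=1,\ z=0\}$, and this distance is at least $\delta$.

Let $K\ge1$. Where $\rho\ge\rho_1$ and $|\nabla Q|^2\le KA$, the product $\mu\delta$ is therefore bounded, and Lemma \ref{scri} gives $E\ge c\mu$ with $c$ depending on $K$.

On the remaining set $G=B\cap\{\rho>\rho_1,\ |\nabla Q|^2>KA\}$, take $v=\eps e^{-Q/4}|\nabla Q|^{1/2}$. There $\nabla\log v=-\frac14\nabla Q+O(A/|\nabla Q|)$ and $\Delta\log v=O(A)$, uniformly in $K$. Hence, for large $K$,
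$$
Lv/v\ge\tfrac12|\nabla Q|^2-CA\ge\tfrac14|\nabla Q|^2,
$$
while $6e^Qv^4=6\eps^4|\nabla Q|^2$. For small $\eps$, $v$ is a subsolution and lies below $u$ on $\del G$. So $E\ge\eps^2|\nabla Q|\ge\frac12\eps^2\mu$ in $G$.
\end{proof}

\section{Limits at large amplitude}

Take amplitudes $a_j$ of one sign with $A_j\to\infty$, and points $x_j\in B$, in one of two situations:
\begin{enumerate}
\item[(I)] $q$ is as in Theorem \ref{t1}, $\rho(x_j)\to0$ and $\liminf z(x_j)\ge0$;
\item[(II)] $q=\rho^2e^{-r^2}$, $a_j>0$ and $z(x_j)\ge0$.
\end{enumerate}
Rescale about $x_j$ as in (\ref{resc}), with $\Lambda_j=\Lambda(x_j)$, and pass to a subsequence so that the following hold.

The ratio $A_j^{1/2}/\Lambda_j$ tends to some $m\in[0,1]$. The rescaled balls tend to a domain $U$, which is $\R^3$ or a half-space with outer normal $N=\lim x_j/|x_j|$. In the second case $N\cdot e_3\ge0$, and $N=e_3$ in situation (I). Let $\hat\delta$ be the distance from $\del U$. Terms containing $\hat\delta$ or $N$ are to be omitted when $U=\R^3$.

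The third derivatives of $\hat Q$ and the gradient of $V$ are $O(1/\Lambda_j)$. So $\hat Q$ tends to a polynomial of degree at most two, and $V$ tends to a constant. If $m=0$, then $V=0$ and $\hat Q=k\cdot y$ for a vector $k$.

By Lemmas \ref{up}, \ref{tube} and \ref{gauss} and the Schauder estimates, $\hat u$ converges in $C^2_{\rm loc}(U)$. The limit, still called $\hat u$, is a smooth positive solution of (\ref{hat}) with
\begin{equation}\label{lam}
\hat E\asymp\lambda,\qquad |\nabla\log\hat u|\le C\lambda,\qquad
\lambda:=m+|\nabla\hat Q|+\hat\delta^{-1},\qquad\lambda(0)=1 .
\end{equation}
In every case $\lambda\ge c/(1+|y|)$. Therefore
$$
\omega=\log(1+|y|^2)-\log\hat\delta+\text{const}
$$
is nonnegative for a suitable constant, tends to infinity at $\del U$ and at infinity, and satisfies $\D\omega\le C\hat E^2$, with $\D$ formed from $\hat u$. By Lemma \ref{comp}, \emph{a positive subsolution on $U$ that is bounded by a multiple of $\hat u$ is bounded by $\hat u$.}

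Suppose that surfaces of revolution through the points $x_j$ have normals converging to $n$, and that $H_0/\Lambda_j\to0$. Then by (\ref{H})
\begin{equation}\label{Hlim}
H(x_j)\to\frac{n\cdot W}{\hat E(0)},\qquad
W:=\left(4\nabla\log\hat u+\tfrac12\nabla\hat Q\right)(0)=\left(2\nabla\log\hat E-\tfrac12\nabla\hat Q\right)(0).
\end{equation}

\begin{lemma}\label{lim}
(a) If $m=0$, then $\hat E\ge|k|/\sqrt{12}$, and $W=\gamma N-\frac12k$ for some $\gamma\ge0$.

(b) If $m>0$, then $W\cdot e_3\ge0$.
\end{lemma}

\begin{proof}
(a) The function $(|k|^2/12)^{1/4}e^{-k\cdot y/4}$ solves (\ref{hat}), and by (\ref{lam}) it is bounded by a multiple of $\hat u$. This gives the first claim.

For any vector $s$ with $s\cdot N\le0$, the function $e^{k\cdot s/4}\hat u(y+s)$ also solves (\ref{hat}) on $U$. Its ratio to $\hat u$ is $[\hat E(y+s)/\hat E(y)]^{1/2}$, which is bounded because $\lambda(y+s)\le\lambda(y)$. Thus $\hat E(y+s)\le\hat E(y)$ for all such $s$. So $\nabla\hat E$ is a nonnegative multiple of $N$, and it vanishes if $U=\R^3$.

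(b) Here $|\nabla q(x_j)|=O(A_j^{-1/2})$. So $x_j$ lies within $O(A_j^{-1/2})$ of the axis or, in situation (II), of the equator.

Near the axis, $\hat Q$ is independent of $y_3$, and $U$ is $\R^3$ or has normal $N=e_3$. For $s>0$ the translate $\hat u(y-se_3)$ is a solution on $U$, and by (\ref{lam}) it is bounded by a multiple of $\hat u$. Hence it is at most $\hat u$. This gives $\del_3\hat u\ge0$, which is the claim.

Near the equator, shift the origin of $y$ to the equator and rotate about $e_3$. Then
$$
U=\{y_1<0\},\qquad \hat Q=\text{const}-\alpha(2y_1^2+y_3^2),\qquad\alpha=m^2/e>0 .
$$
The function $\hat u$ is even in $y_3$, and the base point has $y_3\ge0$. Put $\sigma=\del_3\log\hat u$. We must show that $p:=4\sigma-\alpha y_3$ is nonnegative for $y_3\ge0$.

We first use the reflection method \cite{GNN}. Fix $s\ge0$, and for $y_3>s$ let $y^*=(y_1,y_2,2s-y_3)$. Since $|y_3^*|\le y_3$, we have $\hat Q(y^*)\ge\hat Q(y)$ and $\lambda(y^*)\le\lambda(y)$. So $\hat u(y^*)$ is a subsolution on $U\cap\{y_3>s\}$. It is bounded by a multiple of $\hat u$, and it equals $\hat u$ at $y_3=s$. Lemma \ref{comp} gives $\hat u(y^*)\le\hat u(y)$. Hence $\sigma\ge0$ and $p\ge-\alpha y_3$ for $y_3\ge0$.

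Next, divide (\ref{hat}) by $\hat u$ and differentiate in $y_3$. This gives $\D\sigma=6\hat E^2(4\sigma-2\alpha y_3)$, so for $y_3\ge0$
$$
\D p=24\hat E^2(p-\alpha y_3)-16\alpha\sigma\le24\hat E^2p .
$$
Since $\lambda\ge c(1+|y_3|)$, we also have $\D(y_3^2+\omega)\le C\hat E^2$. For $\eps>0$ the function $p+\eps(y_3^2+\omega)$ is nonnegative at $y_3=0$ and tends to $+\infty$ with $\omega$. If it is negative somewhere in $y_3>0$, it has an interior minimum, at which $24p+C\eps\ge0$. It is therefore at least $-C\eps$ throughout $y_3\ge0$. Letting $\eps\to0$ gives $p\ge0$.
\end{proof}

If $m=0$ and $U=\R^3$, then $\hat E$ is constant, and (\ref{hat}) forces $\hat E=|k|/\sqrt{12}$. This is the product geometry described in the introduction.

\section{Absence of horizons}

Our barriers are euclidean balls of radius $A^{-1/4}$ centred on the axis. This radius is small compared with $B$ and large compared with the scale $A^{-1/2}$ of the region around the axis. Let $S(z_0)$ be the part in $B$ of the closed lower hemisphere of the ball centred at height $z_0$, with the outward normal.

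\begin{lemma}\label{bar}
Under the hypothesis of Theorem \ref{t1}, $H\le\sqrt3+o(1)$ on $S(z_0)$ as $A\to\infty$, uniformly in $z_0\ge0$ and in the point of $S(z_0)$. If $ab>0$ on the axis, then $H\le o(1)$.
\end{lemma}

\begin{proof}
Otherwise there are amplitudes $a_j$ and points $x_j$ on such hemispheres at which the bound fails by a fixed amount. This is situation (I). Since $H_0=2A_j^{1/4}=o(\Lambda_j)$, formula (\ref{Hlim}) applies, with $n\cdot e_3\le0$.

If $m>0$, then $\rho(x_j)=O(A_j^{-1/2})$, so $n=-e_3$. Lemma \ref{lim}(b) gives $\lim H\le0$.

If $m=0$, then $\gamma\,n\cdot N\le0$, and Lemma \ref{lim}(a) gives
$$
\lim H\le-\frac{k\cdot n}{2\hat E(0)}\le\frac{\sqrt{12}}{2}=\sqrt3 .
$$
If moreover $ab>0$, then $k\cdot n\ge0$, because $\nabla Q=2ab\rho\,(e_\rho+O(\rho))$ and the normals satisfy $n\cdot e_\rho\ge0$. In that case $\lim H\le0$. Each case is a contradiction.
\end{proof}

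To pass from the axis to the whole ball we need two known results.
\begin{itemize}
\item Consider a compact three-dimensional initial data set whose boundary has $\Theta_+>0$. If the union $\mathcal T$ of all domains with weakly outer trapped boundary is nonempty, then $\del\mathcal T$ is a smooth embedded outermost surface with $\Theta_+=0$ (Andersson and Metzger \cite{AM}, Theorem 7.3).
\item If the dominant energy condition holds, every component of such an outermost surface is a sphere (Galloway \cite{Galloway}, including the borderline case of tori).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $A$ so large that $H<2$ on every $S(z_0)$ with $z_0\ge0$, both for $q$ and for its mirror image under $z\mapsto-z$. We claim that a domain $D$ with weakly outer trapped boundary does not meet the axis.

Suppose that $D$ meets the upper half of the axis. Since $D$ is compact, there is a largest $z_0\ge0$ for which the closed barrier ball centred at $z_0$ meets $D$. By maximality, $D$ meets neither the open ball nor its open upper hemisphere. So $\del D$ touches $S(z_0)$ from outside the ball. Comparing $D$ with the complement of the ball gives $H_{\del D}\ge-H_{S(z_0)}>-2$ at the point of contact. This is a contradiction. The lower half of the axis is treated by reflection, and the claim follows.

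Now suppose that some weakly outer trapped surface exists. Choose $r_*<1$ such that the sphere $r=r_*$ encloses it and has $\Theta_+>0$. Form $\mathcal T$ in $\{r\le r_*\}$. By its definition $\mathcal T$ is invariant under rotations about the axis, and so is each component of $\del\mathcal T$. The data are vacuum, so these components are spheres. The field $\del_\varphi$ is tangent to them and must therefore vanish somewhere on each. Thus $\bar{\mathcal T}$ meets the axis, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The metric is even in $z$. By Lemma \ref{bar}, the sphere $r=A^{-1/4}$ has $H\le o(1)$. Hence $\limsup\vartheta\le\frac23\tilde\chi$.

For the opposite inequality we show that the planes $z=z_0\ge0$, with normal $e_3$, have $H\ge-o(1)$ uniformly in $B$. A sequence of points at which this fails is in situation (II), and (\ref{Hlim}) applies with $n=e_3$. If $m>0$, Lemma \ref{lim}(b) gives $\lim H\ge0$. If $m=0$, Lemma \ref{lim}(a) gives the same, because $N\cdot e_3\ge0$ and $\del_zQ=-2zQ\le0$. So there is no such sequence.

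Given any domain $D$, we may assume after a reflection that $z_0:=\max_Dz\ge0$. At a highest point, $\del D$ touches the plane $z=z_0$ from below. There $H\ge-o(1)$, with an error independent of $D$. Thus $\liminf\vartheta\ge\frac23\tilde\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $a$; constants may now depend on it. Introduce toroidal coordinates by $\rho+iz=\tanh\frac12(\xi+i\eta)$. Then $B=\{|\eta|<\pi/2\}$ and
$$
\frac{2\rho}{1+r^2}=\tanh\xi,\qquad 1-r^2=\frac{2\cos\eta}{\cosh\xi+\cos\eta}.
$$
So $Q=Q(\xi)$ and
$$
g=\psi^4\left[d\eta^2+d\xi^2+e^{-Q(\xi)}\sinh^2\!\xi\,d\varphi^2\right],\qquad
\psi^2=\frac{E}{\cosh\xi+\cos\eta}\asymp\frac1{\cos\eta}.
$$
Let $0\le\eta_0<\pi/2$. The reflection $\eta\mapsto2\eta_0-\eta$ is an isometry of the metric in brackets. On $G=\{\eta_0<\eta<\pi/2\}$ it pulls $g$ back to $w^4g$, where $w=\psi(\xi,2\eta_0-\eta)/\psi(\xi,\eta)$. Both metrics have scalar curvature $-6$, so (\ref{w}) holds with equality.

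The function $w$ equals $1$ at $\eta=\eta_0$, and it is bounded because $|2\eta_0-\eta|\le\eta$. Since $E\asymp1/\delta$ and $|\nabla\log u|\le C/\delta$, Lemma \ref{comp} applies with $\omega=-\log(1-r^2)$. It gives $w\le1$, and hence $\del_\eta\psi\ge0$ at $\eta=\eta_0$.

The surfaces $\eta=\eta_0\ge0$ therefore have $H=4\psi^{-3}\del_\eta\psi\ge0$. After a reflection, any domain $D$ has $\max_D\eta\ge0$. At a point where this maximum is attained, $\del D$ has $H\ge0$.
\end{proof}

\section{Concentrated waves}

Horizons arise when a strong wave is separated from null infinity by an almost conformally flat region. The mechanism is that of \cite{BOM}: a factor that falls off like $1/r$ makes large spheres shrink in the outward direction.

It is convenient to dilate $B$ to the ball $B_R$ of radius $R$. This leaves $g$ and the form of (\ref{yam}) unchanged. The profiles of Theorem \ref{t4} become $q_1+(R^2-1)e^{-R^2}\rho^2$ and $q_*$.

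\begin{lemma}\label{neck}
Let $R_j\to\infty$, and let $u_j$ solve (\ref{yam}) on $B_{R_j}$ with $Q=Q_j$. Suppose that, uniformly in $j$,
$$
|Q_j|+|\nabla Q_j|+|\Delta_2Q_j|\le Cr^{-4}\quad(1\le r<R_j),\qquad \max_{r=3}u_j\ge c .
$$
Then for all large $j$ some coordinate sphere is outer trapped.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. The barrier used in Lemma \ref{up}, applied on balls of radius $r/2$, gives $u_j\le Cr^{-1/2}$ for $2\le r\le R_j/2$. A subsequence therefore converges in $C^1_{\rm loc}(\{r>2\})$. The limit $u$ is positive by the Harnack inequality, and
$$
-Cr^{-4}u\le\Delta u\le C(r^{-4}u+u^5).
$$
Its Kelvin transform $w(y)=|y|^{-1}u(y/|y|^2)$ satisfies
$$
-Cw\le\Delta w\le C(w+w^5),\qquad w\le C|y|^{-1/2}.
$$
The singularity at $y=0$ is removable (cf.\ \cite{BV}). Indeed, on a small punctured ball compare $w$ with $(M\sin\sqrt C|y|+\eps\cos\sqrt C|y|)/|y|$, where $M$ is large, and let $\eps\to0$. This shows that $w$ is bounded. Then $\Delta w$ is bounded and $w$ extends as a $C^1$ function. By the strong maximum principle $w_0:=w(0)>0$.

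Hence $u=w_0/r+O(r^{-2})$ and $\del_ru=-w_0/r^2+O(r^{-3})$. By (\ref{H}), the sphere of radius $r$ has
$$
\limsup_{j\to\infty}\ \max H=-2r/w_0^2+O(1)\qquad(r\to\infty).
$$
This is less than $-2$ for a sufficiently large fixed $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The decay hypothesis of Lemma \ref{neck} holds in both parts. It remains to bound $u$ from below at $r=3$, uniformly for large $R$ and, in part (ii), for large $a$.

(i) Since $a$ is supercritical, the operator $8\Delta+a\Delta_2q_1$ has a positive Dirichlet eigenvalue, with a positive eigenfunction $\zeta$, on some ball of radius greater than $3$. On that ball $Q$ and $\Delta_2Q$ converge uniformly to $aq_1$ and $a\Delta_2q_1$ as $R\to\infty$. So $\eps\zeta$ is a subsolution for a fixed small $\eps$ and all large $R$. Hence $u\ge\eps\zeta$.

(ii) Let $\rho\ge\rho_2>0$ on the support of $q_*$. Choose $x_0$ in the support and $s_0\in(0,1)$ such that $|\nabla q_*|\ge c$ wherever $s:=|x-x_0|\le s_0$. The support lies in $\{s<2\}$. Let $P$ be a smooth positive function on $\R^3$ with
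$$
P=e^\Gamma-1,\qquad\Gamma=(4/s)^l\qquad(s\ge s_0),
$$
and put $v=\eps e^{-Q/8}P$. The second derivatives of $Q$ cancel in
$$
Lv/v=8\Delta\log P+8\left|\nabla\log P-\tfrac18\nabla Q\right|^2-\del_\rho Q/\rho .
$$
We estimate this in three regions.

For $s_0\le s\le2$, completing the square gives
$$
Lv/v\ge8\Delta\log P-8|\nabla\log P|/\rho_2-2/\rho_2^2 .
$$
In this region $\Gamma\ge2^l$. For large $l$ we therefore have $\Delta\log P\ge l^2\Gamma/(2s^2)$ and $|\nabla\log P|\le2l\Gamma/s$, and so $Lv\ge v$. Fix such an $l$, and fix $P$.

For $s\le s_0$ we have $Lv/v\ge ca^2-Ca-C\ge1$ if $a$ is large.

For $s\ge2$ we have $Q=0$ and $\Delta P\ge s^{-2}P$.

On the other hand $Q\le0$, so $e^Qv^4\le\eps^4P^4\le C\eps^4(1+s)^{-2}$ everywhere. Thus $v$ is a subsolution on $B_R$ for a small $\eps$ independent of $a$ and $R$. It is bounded, so $u\ge v$, and in particular $u\ge\eps P$ at $r=3$. Lemma \ref{neck} now applies to every sequence with $R_j\to\infty$ and $a_j\ge a_*$, which gives the uniform statement.
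\end{proof}

\section{Conclusions}

Increasing the amplitude of a hyperboloidal Brill wave does not force a horizon to form. If the profile vanishes to exactly second order on the axis, a large amplitude excludes one. This proves the numerical finding of \cite{HSVZ} for all sufficiently strong waves. For their profile at large positive amplitude, every closed surface has a point with $\Theta_+\ge(\frac23-o(1))\tilde\chi$, and the constant is optimal.

For the construction of black hole data, the width of the wave is thus as important as its strength. The family $q_R$ with large $R$ provides smooth data with horizons, but only in a bounded set of amplitudes. Together with the horizon-free families of Theorem \ref{t3}, it may serve as a test for horizon finders.

The threshold $a_0$ is obtained by compactness and is not explicit. For the profile $\rho^2e^{-r^2}$ itself we have therefore not excluded horizons in the bounded range $0<|a|<a_0$, where the evidence remains the numerical search of \cite{HSVZ}. Theorem \ref{t4}(i) shows that a proof in this range must depend on the width of the profile.

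\end{document}
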